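\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Chaos and mixed-mode oscillations at the Bogdanov--Takens end of a canard explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
We study canard points of slow-fast delayed equations at which the fast subsystem has a Bogdanov--Takens singularity. The blow-up limit is the equation $W'''+AW''-(W')^2+W=0$, proposed by Sprott in 1997, on numerical grounds, as the simplest dissipative chaotic flow. We prove that it has horseshoes if and only if $A>0$. Every interval of positive $A$ contains a set of positive measure with strange attractors, and for generic $A>0$ there are infinitely many sinks. For the delayed van der Pol system we then establish the small-amplitude chaos and the mixed-mode oscillations conjectured by Krupa and Touboul. No step uses a computer.

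\bigskip
\hrule
\tableofcontents
\hrule

\section*{Introduction}

Many oscillators in neuroscience and mechanics combine a separation of timescales with a delayed feedback. Without delay, and with one fast and one slow variable, the onset of large oscillations is well understood. A small cycle grows into a relaxation oscillation within an exponentially short parameter interval: this is the canard explosion~\cite{BCDD,KS}. A delay adds infinitely many fast directions, and with them the possibility of chaos and of mixed-mode oscillations (MMOs), in which large and small oscillations alternate~\cite{MMO}. This paper shows how both appear where a canard explosion ends.

Campbell, Stone and Erneux~\cite{CSE} treated small delays by reduction to a planar system. Krupa and Touboul~\cite{KT1} allowed delays of order one, and studied the self-coupled van der Pol system
\begin{equation}\label{vdp}
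x'=x-\frac{x^3}{3}+y+J\big(x(t)-x(t-\tau)\big),\qquad y'=\eps(a-x).
\end{equation}
They found that the family of canard explosions terminates at $J\tau=1$, where the fold of the critical manifold becomes a Bogdanov--Takens (BT) point of the fast equation. Near this point their simulations show period doubling, small chaotic oscillations and MMOs. In~\cite{KT2} they conjectured that the last two can be established rigorously, at least in a three-dimensional model of Chiba~\cite{Chiba}. Chiba's work is the closest that we know. It treats BT folds that the slow variable crosses at nonzero speed. The blow-up limit is then the first Painlev\'e equation, and his horseshoes consist of relaxation orbits. At the end of a canard explosion the slow speed vanishes as well, and the limit is different.

We show that, at the canard value of the parameter, this limit is always
\begin{equation}\label{sprott}
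W'''+AW''-(W')^2+W=0 .
\end{equation}
Sprott~\cite{Sprott} found this equation in a computer search for the simplest dissipative chaotic flow, and observed a period-doubling route to chaos for $2.017<A<2.082$. As a first order system it has five terms, one of them nonlinear. Zhang and Heidel~\cite{ZH} excluded chaos in almost all dissipative quadratic systems with fewer terms. To our knowledge, chaos in~\eqref{sprott} has not been proved for any $A$. Our main result, Theorem~\ref{th:sprott}, decides the question for all $A$. There are no nontrivial bounded orbits if $A\le0$, there are horseshoes for \emph{every} $A>0$, and homoclinic tangencies are dense in the half-line $A>0$. Hence every generic BT canard point generates strange attractors of amplitude $O(\eps^{2/3})$ (Theorem~\ref{th:general}). For~\eqref{vdp} this yields both parts of the conjecture, in the delayed equation itself (Theorems~\ref{th:vdp} and~\ref{th:mmo}).

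The proof starts from an explicit unbounded solution of~\eqref{sprott}, whose variational equation reduces to Airy's equation. Its two ends are joined through infinity, and the resulting loop behaves like a saddle-focus loop of saddle index zero. The difficulty is that the motion at infinity is conservative. A large orbit loses energy so slowly that it passes many times near a separatrix, and its phase has to be followed through these passages, with two derivatives. We do this by comparing complex solutions with a single real one in a moving frame.

The spiral mechanism and the cross coordinates that we use are due to Shilnikov~\cite{Sh}. The consequences of a homoclinic tangency are quoted from the literature. Complicated dynamics organized by unbounded orbits is known in the Falkner--Skan equation~\cite{HT,SDS}, and chaos caused by a slow manifold of saddle type goes back to Terman~\cite{Terman}. Proofs of chaos in delayed equations have mostly relied on specially designed nonlinearities~\cite{LW} or on validated numerics~\cite{HLM}.

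Section~\ref{sec:theory} derives the limit equation and proves that it is chaotic. Section~\ref{sec:vdp} treats system~\eqref{vdp}. The asymptotic formula on which both rest is proved in appendices~\ref{app:A} and~\ref{app:B}. Throughout, $c$ and $C$ denote positive constants whose values may change.

\section{General Theory}\label{sec:theory}

\subsection{Center manifold near a Bogdanov--Takens canard point}

Consider
\begin{equation}\label{gen}
x'(t)=f(x^t,y(t),\mu),\qquad y'(t)=\eps g(x^t,y(t),\mu),
\end{equation}
where $x\in\R^d$, $y\in\R$, $\mu\in\R^2$, and $x^t\in C([-h,0],\R^d)$ is the history of $x$. The maps $f$ and $g$ are $C^\infty$ and vanish at $(0,0,\mu)$. Ordinary differential equations are included as the case $h=0$. We assume:\\[0.5ex]
{\bf (H1)} For $\mu=0$, zero is a double characteristic root of the fast subsystem at the origin, with a single eigenvector. All other roots have negative real part.\\[0.5ex]
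{\bf (H2)} For $\mu=0$, the critical manifold is a curve along which $y$ has a nondegenerate extremum at the origin.\\[0.5ex]
The full system then has three characteristic roots near zero. Let $\lambda^3+b_2\lambda^2+b_1\lambda+b_0$ be the polynomial with these roots.\\[0.5ex]
{\bf (H3)} There is $\eps_*>0$ such that, after the substitution $\eps=\eps_*\delta^3$, $\mu=(\alpha\delta^2,A\delta)$,
\[
b_0=\delta^3+O(\delta^4),\qquad b_1=\alpha\delta^2+O(\delta^3),\qquad b_2=A\delta+O(\delta^2).
\]
Since $b_0=0$ when $\eps=0$, hypothesis (H3) holds after a change of the parameter $\mu$ whenever $\partial_\eps b_0>0$ and $\mu\mapsto(b_1,b_2)$ is regular at the origin.

By (H1), system~\eqref{gen} has a three-dimensional local center manifold of any prescribed finite smoothness, jointly with the parameters. It contains all small solutions defined on $\R$, and it attracts nearby solutions exponentially, with asymptotic phase~\cite{DGVW,CHT}.

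\begin{prop}\label{prop:cm}
Assume (H1)--(H3) and fix $k$. On the center manifold there are coordinates $(X,X',Y)$, rescaled by $\delta^2,\delta^3,\delta^4$, in which the vector field, written in the time $\delta t$, converges as $\delta\to0$ to that of
\begin{equation}\label{lim}
X''+AX'+\tfrac12X^2=Y,\qquad Y'=\alpha-X .
\end{equation}
The convergence is in $C^k$ on compact sets of $(X,X',Y,A,\alpha)$.
\end{prop}

\begin{proof}
Let $x_1$ be a linear functional that does not vanish on the eigenvector in (H1), and put $x_2=x_1'$. Then $(x_1,x_2,y)$ are coordinates on the center manifold, and
\begin{align*}
x_2'&=f_1x_1+f_2x_2+f_3y+f_4x_1^2+O\big(|x_1|^3+(|x_2|+|y|)(|x_1|+|x_2|+|y|)\big),\\
y'&=\eps\big(g_1x_1+g_2x_2+g_3y+O(x_1^2+x_2^2+y^2)\big),
\end{align*}
with coefficients depending on $(\eps,\mu)$. The linear part gives
\[
b_2=-f_2+O(\eps),\qquad b_1=-f_1+O(\eps),\qquad b_0=\eps(f_1g_3-f_3g_1).
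\]
By (H3), $f_2=-A\delta+O(\delta^2)$, $f_1=-\alpha\delta^2+O(\delta^3)$ and $\eps f_3g_1=-\delta^3+O(\delta^4)$. In particular $f_3\ne0$. For $\mu=0$ the critical manifold is $x_2=0$, $f_3y=-f_4x_1^2+O(x_1^3)$, so $f_4\neq0$ by (H2). With the values of $f_3,f_4$ at $\eps=\mu=0$, set
\[
x_1=-\frac{\delta^2(X-\alpha)}{2f_4},\qquad x_2=-\frac{\delta^3X'}{2f_4},\qquad y=-\frac{\delta^4(Y-\alpha^2/2)}{2f_3f_4}.
\]
Substitution gives~\eqref{lim} up to $O(\delta)$. Each new equation is a smooth function of $(X,X',Y,A,\alpha,\delta)$ divided by a power of $\delta$ of degree at most five. By Taylor's formula the error is $O(\delta)$ in $C^k$, once the reduced vector field is $C^{k+6}$.
\end{proof}

For $\alpha=0$, the substitution $Y=2W$, $X=-2W'$ turns~\eqref{lim} into Sprott's equation~\eqref{sprott}.

\subsection{The return map of the limit equation}

With $p=X'+1$ and $q=X''$, equation~\eqref{lim} reads
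\begin{equation}\label{pq}
X'=p-1,\qquad p'=q,\qquad q'=\alpha-Aq-Xp .
\end{equation}
For $\alpha=0$ the line $p=q=0$ is an orbit, with $X=-t$. This is the maximal canard. When $A>0$ it is attracting for $X>0$ and of saddle type for $X<0$. In terms of $r=-X$, the linearized equation is $p''+Ap'=rp$, with solutions
\[
\phi_-(r)=e^{-Ar/2}\mathrm{Ai}(r+A^2/4),\qquad \phi_+(r)=e^{-Ar/2}\mathrm{Bi}(r+A^2/4).
\]
Near the line we use $r$ as independent variable and write
\[
z=(p,q)=c_-(\phi_-,\phi_-')+c_+(\phi_+,\phi_+'),\qquad \|z\|=(1+|r|)^{1/2}|p|+|q| .
\]
Let $K$ be a compact subset of $(0,\infty)$.

\begin{lemma}\label{lem:slow}
There is $c_0>0$ such that the following holds for $A\in K$ and small $s,\alpha$.
\begin{enumerate}
\item[(i)] Exactly one solution has $c_-(0)=s$ and $\|z\|\le c_0$ for all $r\ge0$. For this solution $c_+(0)=\chi(s,A,\alpha)$ is analytic and $O(s^2+|\alpha|)$.
\item[(ii)] For any $r_0\le0$, exactly one solution has $\|z\|\le c_0$ for all $r\le r_0$. It is independent of $r_0$ and continuous in $\alpha$. At $r=0$ it satisfies
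\[
c_-=O(\alpha),\qquad c_+-\chi(c_-,A,\alpha)=\pi e^{-A^3/12}\alpha+O(\alpha^2).
\]
\end{enumerate}
\end{lemma}

We call the solution in (ii) the \emph{attracting solution}. Let $\Sigma$ be a small disc around $p=q=0$ in the plane $X=0$, with coordinates
\[
s=c_-,\qquad u=c_+-\chi(s,A,\alpha).
\]
Let $\Pi$ be the first return map to $\Sigma$. An orbit with small $u>0$ follows the saddle branch to some $X\approx-L$, jumps back, and returns to $\Sigma$ with damped oscillations around the attracting branch. We call this passage a \emph{canard loop}. The next proposition describes it.

\begin{prop}\label{prop:main}
Fix $M>0$. For $A_0\in K$ and large $L$, put $u_L=L^{-3}/\phi_+(L)$, with $\phi_+$ evaluated at $A=A_0$. There are real numbers $R_L>0$ and $\psi_L$, with
\[
\log u_L=-\tfrac23L^{3/2}+O(L),\qquad \log R_L=-\tfrac12A_0L+O(\log L),
\]
such that the following holds.
\begin{enumerate}
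\item[(i)] Write $u=u_Le^{-\theta}$ and $A=A_0+\kappa/L$. The map $\Pi$ is defined for real arguments in the domain
\[
|\theta|<M,\qquad |\kappa|<M,\qquad |s|<L^{-4},\qquad |\alpha|<\exp(-L^{4/3}),
\]
and extends holomorphically to complex ones. Uniformly on this domain, as $L\to\infty$, the image $(u',s')=\Pi(u,s)$ satisfies
\begin{equation}\label{spiral}
(u',s')=R_Le^{-\kappa/2}\Big(\cos(\psi_L+\theta+\tfrac\kappa2),\ \sin(\psi_L+\theta+\tfrac\kappa2)\Big)+o(R_L).
\end{equation}
The real orbits reach $X=-L+o(1)$, and their return time is $2L+O(\log L)$.
\item[(ii)] If $u=-u_L$, $A=A_0$, and $s,\alpha$ are real and as above, the orbit escapes: from some time on $X\le-L$ and $q<0$, and $p\to-\infty$.
\end{enumerate}
\end{prop}

We call the domain in (i) the \emph{window of level $L$}. Since $R_L\gg u_L$, its image is a spiral arc much larger than the window itself. Lemma~\ref{lem:slow} and Proposition~\ref{prop:main} are proved in the appendices.

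\subsection{Horseshoes and homoclinic tangencies}

Consider a one-parameter family of three-dimensional flows. We call a homoclinic tangency of a saddle periodic orbit \emph{nondegenerate} if it is quadratic, it unfolds with nonzero speed, and the multipliers satisfy $|\lambda_s\lambda_u|<1$ and have no resonance up to the finite order required by Sternberg's smooth linearization theorem. We use the following classical result. If a sufficiently smooth family has a nondegenerate tangency, then every neighborhood of the critical parameter contains:
\begin{enumerate}
\item[(a)] intervals for which there is a hyperbolic attracting periodic orbit following the homoclinic orbit, and cascades of period doublings~\cite{GS,YA,PT};
\item[(b)] intervals in which a residual set of parameters gives infinitely many attracting periodic orbits~\cite{Newhouse,Robinson,PT};
\item[(c)] a set of positive Lebesgue measure for which there is a strange attractor~\cite{MV,WY}.
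\end{enumerate}
By a strange attractor we mean an ergodic SRB measure with a positive Lyapunov exponent, whose basin has positive volume. In this form, (c) also follows from the renormalization in~\cite[Chapter 3]{PT} and the main theorem of~\cite{Berger}. By an \emph{$n$-horseshoe} we mean a compact hyperbolic set on which the flow is a suspension of the full shift on $n$ symbols.

\begin{theorem}\label{th:sprott}
Consider Sprott's equation~\eqref{sprott}.
\begin{enumerate}
\item[(i)] For $A\le0$ the equilibrium is the only solution bounded on $\R$. The same holds for~\eqref{lim} with any $\alpha$.
\item[(ii)] For every $A>0$ and every $n\ge2$ there is an $n$-horseshoe.
\item[(iii)] The values of $A$ with a nondegenerate homoclinic tangency are dense in $(0,\infty)$. Every interval of $(0,\infty)$ contains period-doubling cascades, and a set of positive measure for which there is a strange attractor.
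\item[(iv)] For a residual set of $A\in(0,\infty)$ there are infinitely many attracting periodic orbits.
\end{enumerate}
\end{theorem}

We first construct the horseshoes and the invariant manifolds of a saddle.

\begin{lemma}\label{lem:horse}
Fix $n\ge1$, and let $\alpha=0$, $|\kappa|<1/10$ and $L$ be large. Let $\theta_1<\dots<\theta_n$ be the zeros of $\cos(\psi_L+\theta)$ in $[0,n\pi)$.
\begin{enumerate}
\item[(i)] For real $\kappa$, the orbits of $\Pi$ that stay in the strips $|\theta-\theta_i|<\frac12$, $|s|<\frac12L^{-4}$ form a hyperbolic set conjugate to the full shift on $n$ symbols.
\item[(ii)] The fixed point in the first strip has $|\lambda_u|\ge cR_L/u_L$. Its local stable and unstable manifolds are graphs
\[
u=u_Le^{-\vartheta(s,A)}\quad(|s|<\tfrac12L^{-4}),\qquad s=\gamma(u,A)\quad(|u|<R_L/20).
\]
The functions $\vartheta,\gamma$ are holomorphic on these discs and for $|A-A_0|<1/(10L)$. They satisfy $|\vartheta-\theta_1|<\frac12$ and $|\gamma|\le2R_L$.
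\end{enumerate}
\end{lemma}

\begin{proof}
Take $M=n\pi+1$. On the complex circle $|\theta-\theta_i|=\frac12$, the first component of the leading term in~\eqref{spiral} has modulus greater than $R_L/3$. By Rouch\'e's theorem, for $|u'|<R_L/10$ and $|s|<L^{-4}$ there is exactly one $\theta$ inside the circle whose image has first coordinate $u'$. This puts $\Pi$ in cross form,
\[
(u,s')=\mathcal C_i(u',s,\kappa),\qquad |u|\le2u_L,\quad |s'|\le2R_L,
\]
with $\mathcal C_i$ holomorphic. Measure $u,u'$ in units of $R_L/10$ and $s,s'$ in units of $L^{-4}$. Then $\mathcal C_i$ maps the unit bidisc into a bidisc of radius $o(1)$. By Cauchy's estimates, its derivative on the bidisc of radius $\frac12$ is $o(1)$, and the derivative of its first component is $O(u_L/R_L)$.

For any sequence of symbols $(i_j)$, the equations $(u_j,s_{j+1})=\mathcal C_{i_j}(u_{j+1},s_j,\kappa)$ are therefore a fixed point problem for a contraction in the supremum norm. The unique solution is real for real $\kappa$, and depends continuously on the sequence. The derivative bounds show that the cone $|ds|\le|du|$ is invariant and expanded by at least $cR_L/u_L$, and that the complementary cone is invariant and expanded under $\Pi^{-1}$. This proves (i) and the bound on $\lambda_u$.

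For the constant sequence, solve the same equations for $j\ge0$ with $s_0$ given, or for $j<0$ with $u_0$ given. This yields the two graphs. They are holomorphic as fixed points of uniform holomorphic contractions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sprott}]
(i) Along solutions of~\eqref{lim},
\[
\frac{d}{dt}\Big(\tfrac12X'^2+\tfrac16X^3-(X-\alpha)Y\Big)=(X-\alpha)^2-AX'^2 .
\]
For $A\le0$ this function increases along every nonconstant solution. Both limit sets of a bounded solution thus reduce to the unique equilibrium, and so the solution is constant.

(ii) This is Lemma~\ref{lem:horse}(i) with $A_0=A$ and $\kappa=0$.

(iii) Fix $A_0>0$ and a large $L$. We use two windows. Since $u_L$ is continuous in $L$ and tends to zero, we can choose $\hat L$ with $u_{\hat L}=R_L$. Then $\hat L\asymp L^{2/3}$. Let $O$ be the saddle of Lemma~\ref{lem:horse}(ii) at level $\hat L$, with graphs $u=R_Le^{-\vartheta(s,A)}$ and $s=\gamma(u,A)$.

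Now take the window of level $L$ with $M=10$. We have
\[
u_L\ll R_{\hat L}\ll L^{-4},\qquad R_L\ll\hat L^{-4},\qquad 1/L\ll1/\hat L .
\]
By the first relation, the arc $\theta\mapsto\big(u_Le^{-\theta},\gamma(u_Le^{-\theta},A)\big)$ of $W^u(O)$ crosses this window. Let $(u',s')$ be its image. By the other two relations and Cauchy's estimates, $\vartheta(s',A)=\vartheta_0+o(1)$, where $\vartheta_0=\vartheta(0,A_0)\in(-\frac12,\pi+\frac12)$. The normalized distance from the image to $W^s(O)$ is therefore
\[
\Delta(\theta,\kappa):=\frac{u'}{R_L}-e^{-\vartheta(s',A)}=e^{-\kappa/2}\cos(\psi_L+\theta+\tfrac\kappa2)-e^{-\vartheta_0}+o(1).
\]
The error is holomorphic, so its derivatives are $o(1)$ too.

Take $\kappa=2\vartheta_0$, and $\theta\in[0,2\pi)$ with $\psi_L+\theta+\vartheta_0\in2\pi\mathbb Z$. At this point the leading term satisfies
\[
\Delta=\Delta_\theta=0,\qquad \Delta_{\theta\theta}=-e^{-\vartheta_0},\qquad \Delta_\kappa=-\tfrac12e^{-\vartheta_0}.
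\]
This zero of $(\Delta,\Delta_\theta)$ is nondegenerate, uniformly in $L$, so it persists as a real zero for large $L$. We obtain a quadratic tangency, unfolding with nonzero speed, at a parameter with $|A-A_0|<10/L$.

The divergence of~\eqref{pq} is $-A$. Hence $\lambda_s\lambda_u=e^{-AT}<1$, where $T=O(\hat L)$ is the period of $O$. On the other hand $\log|\lambda_u|\ge c\hat L^{3/2}$. Thus $\log|\lambda_s|/\log|\lambda_u|\to-1$, and
\[
\log|\lambda_s^i\lambda_u^j|=(j-i)\log|\lambda_u|-iAT\neq0
\]
for $(i,j)\ne(0,0)$ of any prescribed bounded order, once $L$ is large. The tangency is nondegenerate. As $A_0$ and $L$ are arbitrary, (iii) follows from (a) and (c).

(iv) The attracting orbits given by (a) near this tangency pass through the window of level $L$, so they reach $X<-L/2$. For each integer $j$, the set of $A>0$ with a hyperbolic attracting periodic orbit reaching $X<-j$ is therefore open and dense. Intersect these sets over $j$.
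\end{proof}

\subsection{Chaos near the canard point}

\begin{theorem}\label{th:general}
Assume that~\eqref{gen} satisfies (H1)--(H3).
\begin{enumerate}
\item[(i)] Fix $C$. If $\eps$ is small, $-C\le A\le0$ and $|\alpha|\le C$, no nonconstant solution on the center manifold satisfies $|(X,X',Y)|\le C$ for all $t\in\R$.
\item[(ii)] Fix $0<A_1<A_2$ and $n\ge2$. There are $\eps_0,\alpha_0>0$ such that, for $0<\eps<\eps_0$ and $|\alpha|<\alpha_0$, the system has an $n$-horseshoe for every $A\in[A_1,A_2]$. Moreover, the family parametrized by $A\in[A_1,A_2]$ has a nondegenerate tangency, and hence has properties (a), (b) and (c).
\end{enumerate}
The invariant sets in (ii) lie within $O(\eps^{2/3})$ of the origin.
\end{theorem}

Volume in (c) is measured on the center manifold. Since that manifold attracts with asymptotic phase, the attracting periodic orbits are asymptotically stable for the delayed equation. Likewise, the basins of the strange attractors contain the full stable fibers of their points.

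\begin{proof}
(i) The eigenvalues at the equilibrium of~\eqref{lim} solve $\lambda^3+A\lambda^2+\alpha\lambda+1=0$. A root $i\omega$ requires $A\omega^2=1$, so the equilibrium is hyperbolic for $A\le0$. For small $\eps$, every nonconstant solution thus visits the complement of a fixed neighborhood of it. If (i) failed along a sequence $\eps\to0$, time translates of the solutions would converge to a nonconstant bounded solution of~\eqref{lim}. This contradicts Theorem~\ref{th:sprott}(i).

(ii) A horseshoe persists under perturbations that are $C^1$-small on a compact neighborhood of it. A nondegenerate tangency persists under $C^3$-small perturbations of the family. Apply Theorem~\ref{th:sprott}, Proposition~\ref{prop:cm} with $k$ large, and the compactness of $[A_1,A_2]$.
\end{proof}

\section{Application to the delayed van der Pol system}\label{sec:vdp}

Fix $J>0$. We measure time in units of $\tau$ and put $\beta=J\tau$, so that~\eqref{vdp} becomes
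\begin{equation}\label{vdp1}
\cL x'=\tau\big(x-\tfrac13x^3+y\big),\qquad y'=\eps\tau(a-x),
\end{equation}
where
\[
\cL\varphi(t)=\varphi(t)-\beta\int_0^1\varphi(t-\sigma)\,d\sigma .
\]
This system depends smoothly on $\tau$. The branches $x>1$ and $x<-1$ of the critical manifold are denoted by $S_+$ and $S_-$. The scaled parameters are
\begin{equation}\label{scal}
A=(1-J\tau)\Big(\frac{4J^2}{\eps}\Big)^{1/3},\qquad \alpha=(a^2-1)\Big(\frac{2J}{\eps^2}\Big)^{1/3},\qquad \delta=\Big(\frac{2\eps}{J^2}\Big)^{1/3},
\end{equation}
with $a$ close to $1$. Equivalently, $1-\beta=A\delta/2$ and $a^2-1=J\alpha\delta^2/2$.

\subsection{The fast equation at the Bogdanov--Takens point}

We use a functional of Lyapunov--Krasovskii type,
\[
\cK[\varphi]=\frac\beta2\int_0^1(1-\sigma)\varphi(t-\sigma)^2\,d\sigma .
\]
Differentiation gives the identity
\begin{equation}\label{ident}
\varphi\,\cL\varphi=\frac{d}{dt}\cK[\varphi]+(1-\beta)\varphi^2+\frac\beta2\int_0^1\big(\varphi(t)-\varphi(t-\sigma)\big)^2d\sigma .
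\end{equation}

\begin{lemma}\label{lem:fast}
Let $\beta=1$ and let $y$ be constant. Every solution of the fast equation converges to an equilibrium, and every nonconstant solution bounded on $\R$ connects two different equilibria. The equilibria on $S_\pm$ are exponentially stable. At $x=1$, zero is a double characteristic root, and all other roots have negative real part.
\end{lemma}

\begin{proof}
Because of the cubic term, large balls in the supremum norm are forward invariant. By~\eqref{ident} with $\varphi=x'$, the functional $\cK[x']+\tau(x^4/12-x^2/2-xy)$ is nonincreasing. It is constant along a solution only if $x'$ is constant, which for a bounded solution means $x'=0$. The first claim follows from LaSalle's principle.

The characteristic equation is $\lambda-1+e^{-\lambda}=-\tau(x^2-1)$. If $\mathrm{Re}\,\lambda\ge0$, its imaginary part forces $\lambda$ to be real. For real $\lambda$ the left side is nonnegative, and its only zero is a double zero at $\lambda=0$.
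\end{proof}

\subsection{Small chaotic oscillations}

\begin{theorem}\label{th:vdp}
The conclusions of Theorem~\ref{th:general} hold for~\eqref{vdp}, with the parameters~\eqref{scal}. In particular, let $a=1$, $0<A_1<A_2$, and let $\eps$ be small. Then the system has a horseshoe for every delay with
\[
A_1\le(1-J\tau)(4J^2/\eps)^{1/3}\le A_2 .
\]
This interval of delays contains period-doubling cascades, delays with infinitely many stable periodic orbits, and a set of positive measure with strange attractors. All these oscillations have amplitude $O(\eps^{2/3})$.
\end{theorem}

\begin{proof}
Move the equilibrium $x=a$, $y=a^3/3-a$ to the origin. Lemma~\ref{lem:fast} gives (H1), and (H2) holds because $x^3/3-x$ has a nondegenerate minimum at $x=1$. The characteristic function of the full system is
\[
\lambda\big(\lambda+\tau(a^2-1)-\beta(1-e^{-\lambda})\big)+\eps\tau^2 .
\]
For $\lambda=\delta\hat\lambda$ it equals $\frac12\delta^3\big(\hat\lambda^3+A\hat\lambda^2+\alpha\hat\lambda+1+O(\delta)\big)$. This is (H3).
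\end{proof}

In the proof of Proposition~\ref{prop:cm} we may here take $x_1=x(t)-a$. Then $g_1=-1/J$, $f_3=2/J$ and $f_4=-f_3$ at the BT point, so that
\begin{equation}\label{Xx}
X=\frac{4(x-1)}{J\delta^2}+o(1),\qquad X'=\frac{4x'}{J\delta^3}.
\end{equation}

\subsection{Mixed-mode oscillations}

\begin{theorem}\label{th:mmo}
Let $A>0$ and $n\ge1$. There is an open interval $I_n$, independent of $\eps$, with the following property. For $\alpha\in I_n$ and small $\eps$, system~\eqref{vdp} has an open set of solutions, including a periodic one, that repeat this cycle forever:
\begin{itemize}
\item they descend along $S_+$ to the fold $x=1$;
\item they make exactly $n$ canard loops, of amplitude $O(\eps^{2/3})$;
\item they jump to $S_-$, follow it to the other fold, and jump back to $S_+$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: choice of $\alpha$.} Take a window of large level $L$, with $A_0=A$, $\kappa=0$ and $M=7$. Let $(u_j,s_j)$, $j\ge0$, be the successive intersections of the attracting solution with $\Sigma$, and write $u_j=u_Le^{-\theta_j}$ when $u_j>0$. By Lemma~\ref{lem:slow}(ii), there is an interval of values $\alpha\asymp u_L$ on which $\theta_0$ takes exactly the values in $[0,2\pi]$. The points $(u_0,s_0)$ then lie in the window.

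By~\eqref{spiral}, $u_1$ covers $[-\frac34R_L,\frac34R_L]$ on this interval, and $|s_1|\le2R_L$. So on a subinterval $\theta_1$ takes exactly the values in $[0,2\pi]$. After $n$ such steps we find an open interval $I_n$ on which the attracting solution makes $n$ canard loops and $-R_L<u_n<-R_L/2$. Then $u_n=-u_{\hat L}$ for some $\hat L\asymp L^{2/3}$, and the solution escapes by Proposition~\ref{prop:main}(ii). Taking $L$ large makes $\alpha$ as small, and $\hat L$ as large, as needed below.

\emph{Step 2: entry.} Let $\mathcal N$ be a small closed ball of initial conditions around the point $(x,y)=(\sqrt3,0)$ of $S_+$. All estimates will be uniform on $\mathcal N$. By Lemma~\ref{lem:fast} and the theory of attracting slow manifolds~\cite{HS,KT1}, the solution follows $S_+$. After a transient it has $x'=O(\eps)$, and it reaches $x=3/2$ in a time of order $1/\eps$. Put
\[
V=-\frac{\eps\tau}{x+1},\qquad P=x'-V,\qquad P_*=\frac{\eps\tau(a-1)}{x^2-1}.
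\]
Differentiating~\eqref{vdp1} gives
\begin{equation}\label{Peq}
\cL P'=-\tau(x^2-1)(P-P_*)-\cL V'.
\end{equation}
Until $x=3/2$, this is a linear equation for $P$ with a slowly varying coefficient, exponentially stable frozen equations, and forcing $O(\delta^5)$. Hence $P,P'=O(\delta^5)$ on a unit time interval ending when $x=3/2$.

We continue while $d:=x-1\ge\delta^2$, under the bootstrap assumption $|P|\le\frac14\eps\tau\delta d^{-1/2}$. This assumption gives $x'<0$ and $|x'|\asymp\eps$. We have $V'=\eps\tau(V+P)/(x+1)^2$, and the part involving $V$ changes by $O(\eps^3)$ in unit time. Since $1-\beta=O(\delta)$, it follows that $\cL V'=O(\eps^2\delta d^{-1/2})$. Let
\[
\mathcal E=\frac\tau2(x^2-1)(P-P_*)^2+\cK[P'].
\]
By~\eqref{ident} and~\eqref{Peq},
\[
\mathcal E'\le\tau xx'(P^2-P_*^2)-(1-\beta)P'^2-P'\cL V'\le\tau x|x'|P_*^2+\frac{(\cL V')^2}{4(1-\beta)} .
\]
Integrating with $dt\asymp|dx|/\eps$, we obtain
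\[
\mathcal E\le C\alpha^2\delta^{10}/d+O(\delta^{10}|\log\delta|)\le C(\alpha^2+o(1))\delta^8 .
\]
Therefore
\begin{equation}\label{entry}
d^{1/2}|P|+|P'|\le C(|\alpha|+o(1))\delta^4 .
\end{equation}
For the bound on $P'$, use~\eqref{Peq} and note that the values of $\cK[P']$ at times $t$ and $t-\frac12$ control $\int_0^1|P'(t-\sigma)|\,d\sigma$. For small $\alpha$, estimate~\eqref{entry} closes the bootstrap.

Before reaching $d=O(\delta^2)$, the solution spends a time of order $1/\eps$ in the neighborhood attracted by the center manifold. It is then $O(e^{-c/\eps})$-close to a solution on that manifold. By~\eqref{entry}, $\cL x'=O(\delta^4)$. So $X'$ and $Y$ are bounded on bounded $X$-intervals in $X>4/J$.

By Proposition~\ref{prop:cm}, \eqref{Xx} and~\eqref{entry}, every limit as $\eps\to0$ solves~\eqref{lim} and has $\|z\|\le C|\alpha|$ for $X>4/J$. By Lemma~\ref{lem:slow}(ii) this limit is the attracting solution. The convergence extends to any compact time interval on which that solution exists. Thus our solution makes the $n$ loops of Step~1. Moreover, for any fixed $C_1$ and small $\eps$, it reaches a unit time interval on which
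\[
1-O(\delta^2)\le x\le1-\delta^2,\qquad x'\le-C_1\eps,\qquad x''<0 .
\]

\emph{Step 3: exit.} For $0\le x\le1-\delta^2$ we have $a-x\le2(1-x^2)$. If also $x'<-2\eps\tau$, then
\[
\cL x''=\tau(1-x^2)x'+\eps\tau^2(a-x)<0,
\]
so that $x''(t)<\beta\int_0^1x''(t-\sigma)\,d\sigma$. Hence $x''$ stays negative until a time $t_0$ at which $x=0$. Meanwhile $y$ changes by $O(1/C_1)$. Since $C_1$ is arbitrary, $y(t_0)=-\frac23+o(1)$.

Every limit of $x(t_0+\cdot)$ is a bounded solution of the fast equation with $\beta=1$ and $y=-\frac23$. It has $x(0)=0$, and $0\le x\le1$ for $t\le0$. The equilibria are $1$ and $-2$, so by Lemma~\ref{lem:fast} it connects $1$ to $-2$. The solution is therefore captured by $S_-$.

\emph{Step 4: return.} Fix a small $c_1>0$. The solution follows $S_-$ up to $y=\frac23-c_1$. For $|y-\frac23|\le2c_1$, each solution of the fast equation converges either to $S_+$ or to an equilibrium with $x<0$. For $y>\frac23$ only the first case occurs.

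By compactness there is a time $T$, independent of $\eps$, within which one of two things happens to the full solution. Either it enters a prescribed neighborhood of $S_+$, or $y$ gains at least $c\eps$. For $y\ge\frac23+c_1$ the first alternative holds. Repeating this argument, we see that the solution is captured by $S_+$ while $|y-\frac23|\le2c_1$.

It then descends along $S_+$, and crosses $y=0$ transversally in the interior of $\mathcal N$. The cycle therefore repeats forever. The return map of the closed convex set $\mathcal N\cap\{y=0\}$ is continuous and has relatively compact image. By Schauder's theorem it has a fixed point, which is the periodic solution.
\end{proof}

\section{Discussion}

We have identified the dynamics at the end of a family of canard explosions. When $1-J\tau$ is of order $\eps^{1/3}$, oscillations of size $\eps^{2/3}$ are governed by~\eqref{lim}. On this scale, chaos is present on the side $J\tau<1$ and absent on the side $J\tau\ge1$. MMOs with any prescribed number of canard loops occur there, for values of $a$ with $a-1$ of order $\eps^{2/3}$.

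Theorem~\ref{th:general} uses only (H1)--(H3). It applies to distributed delays, and to ordinary differential equations such as the Moore--Spiegel oscillator with constant forcing, $x'''+\mu x''+(x^2-1)x'+\eps(x-a)=0$, near $\mu=0$, $a=1$.

The attractors of Theorem~\ref{th:sprott} consist of large orbits, and we expect their basins to be very small. We do not prove that the particular attractor computed by Sprott near $A=2.017$ is chaotic. Our thresholds on $\eps$ are not explicit. Finally, the bursting found in~\cite{KT2} for fixed $J\tau>1$ involves a slow passage through a Hopf point of the fast equation, and is not covered here.

\appendix

\section{Passage along the canard}\label{app:A}

For $|p|<1$, system~\eqref{pq} is equivalent to
\begin{equation}\label{zr}
\frac{dz}{dr}=Bz+\alpha e_2+N(z,r),\qquad B=\begin{pmatrix}0&1\\ r&-A\end{pmatrix},\qquad N=\frac{p}{1-p}(Bz+\alpha e_2),
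\end{equation}
where $e_1,e_2$ is the standard basis. We have $\|Bz\|\le C(1+|r|)^{1/2}\|z\|$ and $|p|\le(1+|r|)^{-1/2}\|z\|$. So for small $\|z\|$, uniformly in $r$,
\begin{equation}\label{Nb}
\|N\|\le C\|z\|(\|z\|+|\alpha|),\qquad \|D_zN\|\le C(\|z\|+|\alpha|).
\end{equation}
Write $z=\Phi(r)\mathbf c$, with $\mathbf c=(c_-,c_+)$. Then $\det\Phi=e^{-Ar}/\pi$. Put $\nu=L^{-1/2}$, and define the weights
\[
w_\pm(r)=(1+|r|)^{1/4}\times\begin{cases}\big|\exp\big(-\tfrac12Ar\pm\tfrac23(r+A^2/4)^{3/2}\big)\big|,& r>0,\\ e^{-A_0r/2},& r\le0.\end{cases}
\]
The asymptotics of the Airy functions~\cite[Chapter 11]{Olver} give
\begin{equation}\label{airy}
\|z\|\le C(w_-|c_-|+w_+|c_+|),\qquad |c_\pm|\le C\|z\|/w_\pm .
\end{equation}
These bounds hold in three situations:
\begin{itemize}
\item for $r\ge0$ and $A$ in a fixed complex neighborhood of $K$;
\item for $r\le0$ and $A=A_0$;
\item for $|A-A_0|\le M/L$ and complex $r$ within $O(\nu)$ of $[-2L,2L]$, with the weights evaluated at $\mathrm{Re}\,r$.
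\end{itemize}

Split the propagator $U(r,r')=\Phi(r)\Phi(r')^{-1}$ as $U_-+U_+$, the parts carried by $\phi_-$ and $\phi_+$. Then $\|U_\pm(r,r')\|\le Cw_\pm(r)/w_\pm(r')$. On $r>0$, the weight $w_+$ increases and $w_-/w_+$ decreases. Moreover, the bound $Ce^{-c|r-r'|}$ holds for $U_-$ when $0\le r'\le r$, for $U_+$ when $0\le r\le r'$, and for $U$ when $r'\le r\le0$.

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
The small bounded solutions in (i) and (ii) are, respectively, the solutions of
\begin{align*}
z(r)&=s\Phi(r)e_1+\int_0^rU_-(r,r')(\alpha e_2+N)\,dr'-\int_r^\infty U_+(r,r')(\alpha e_2+N)\,dr',\\
z(r)&=\int_{-\infty}^rU(r,r')(\alpha e_2+N)\,dr' .
\end{align*}
By~\eqref{Nb}, both right sides are contractions on a small ball for the norm $\sup\|z\|$. The first solution, denoted by $z^s$, is holomorphic in $(s,A,\alpha)$ and is $O(|s|+|\alpha|)$. The second is $O(\alpha)$.

The second component of $\Phi^{-1}e_2$ is $\pi e^{Ar}\phi_-$. Hence
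\[
\chi=-\pi\alpha\int_0^\infty e^{Ar}\phi_-\,dr+O(s^2+\alpha^2),
\]
and for the attracting solution
\[
c_+-\chi=\pi\alpha\int_{\R}e^{Ar/2}\mathrm{Ai}(r+A^2/4)\,dr+O(\alpha^2).
\]
The formula $\int_\R e^{\lambda r}\mathrm{Ai}(r)\,dr=e^{\lambda^3/3}$, valid for $\lambda>0$, gives the stated constant.
\end{proof}

\begin{lemma}\label{lem:dep}
Let $|u|\le Cu_L$, and let $\kappa,s,\alpha$ be as in Proposition~\ref{prop:main}. The solution starting at $(u,s)$ has $\|z\|=O(L^{-5/2})$ for $0\le r\le L$. It extends to complex $r=L+O(\nu)$, and there
\[
\|z(r)-u\Phi(r)e_2\|=O(L^{-4}).
\]
\end{lemma}

\begin{proof}
The Airy asymptotics give, for $r=L+O(\nu)$,
\begin{equation}\label{logphi}
\frac{\phi_+'}{\phi_+}=\sqrt{r+A^2/4}-\frac A2+O(L^{-1}),\qquad \partial_A\log\phi_+=-\frac L2+O(L^{1/2}).
\end{equation}
Hence $|u|w_+\le CL^{-5/2}$ on $[0,L]$. We also have $\|z^s\|=O(L^{-4})$. The difference $D=z-z^s$ satisfies
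\[
D(r)=u\Phi(r)e_2+\int_0^rU(r,r')\big(N(z)-N(z^s)\big)\,dr'.
\]
As long as $\|D\|=O(L^{-5/2})$, estimate~\eqref{Nb} gives
\[
\frac{\|D\|}{w_+}\le C|u|+CL^{-5/2}\int_0^r\frac{\|D\|}{w_+}\,dr' .
\]
By Gronwall's lemma $\|D\|\le C|u|w_+$ on $[0,L]$. The integral term in the formula for $D$ is then $O(L^{-3/2}|u|w_+)=O(L^{-4})$. On a complex segment of length $O(\nu)$ starting at $L$, the propagator is bounded and $\alpha e_2+N=O(L^{-5})$, so the estimate persists.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(ii)]
By Lemma~\ref{lem:dep}, at $X=-L$ we have $p\sim-L^{-3}$ and $q\sim-L^{-5/2}$. The region $X\le-L$, $p\le-\frac12L^{-3}$, $q<0$ is forward invariant, because $q'+Aq=\alpha+|X|p<0$ there. In this region $p$ decreases. If $p$ stayed bounded, the solution would be global. Then $X\to-\infty$, hence $q\to-\infty$, which is a contradiction.
\end{proof}

Now let $u=u_Le^{-\theta}$. By~\eqref{logphi} and Rouch\'e's theorem, the equation $u\phi_+(r_1)=L^{-3}$ has a holomorphic solution
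\begin{equation}\label{r1}
r_1=L+\nu\big(\theta+\tfrac\kappa2+o(1)\big),
\end{equation}
equal to $L$ when $\theta=\kappa=0$. By Lemma~\ref{lem:dep} and~\eqref{logphi}, at $r=r_1$ we have
\begin{equation}\label{exit}
p=L^{-3}\big(1+O(\nu^3)\big),\qquad q=L^{-5/2}\big(1-\tfrac12A_0\nu+\tfrac18A_0^2\nu^2+O(\nu^3)\big).
\end{equation}

\section{The jump and the return}\label{app:B}

This appendix completes the proof of Proposition~\ref{prop:main}(i). We write $\ell=\log L$ and $\rho=L^{-9/2}$.

\subsection{Coordinates at infinity}

Set
\[
\Lambda^2=2(Y+A)=X^2+2q+2Ap,\qquad \eta=\Lambda^{-1/2},\qquad \xi=\eta^2X,\qquad v=\eta^3p,
\]
and introduce the time $\sigma$ by $dt=\eta\,d\sigma$. Put $\zeta=(\xi,v)$ and $k=\frac12(1-\xi^2)=\eta^4(q+Ap)$. Since $\Lambda\Lambda'=\alpha-X$, the equations become
\begin{equation}\label{inf}
\dot\xi=v-2\eta^3k,\qquad \dot v=k-A\eta v+\tfrac32\eta^3\xi v,\qquad \dot\Lambda=-\eta\xi,
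\end{equation}
up to holomorphic terms that are $O(\alpha)$. We write the first two equations as $\dot\zeta=G$.

For $\eta=0$, the field $G$ is $F=(v,k)$. It is Hamiltonian, with
\[
H=\tfrac12v^2+\tfrac16\xi^3-\tfrac12\xi .
\]
It has a center $(1,0)$ and a saddle $(-1,0)$, whose loop bounds the set $\mathcal D=\{H\le\frac13,\ \xi\ge-1\}$. For $\alpha=0$ and bounded $\zeta$ we have $G=F+O(\eta|F|)$.

We start at $\sigma=0$ from the point~\eqref{exit}. There $\Lambda=r_1+O(L^{-7/2})$, and
\begin{equation}\label{start}
v=\rho\big(1+O(\nu^3)\big),\qquad 1+\xi=k+O(\rho^2)=\rho\big(1+\tfrac12A_0\nu+\tfrac18A_0^2\nu^2+O(\nu^3)\big).
\end{equation}

\subsection{The reference orbit}

A subscript $0$ marks the real solution with $\theta=\kappa=s=\alpha=0$. In particular $G_0(\sigma)=\dot\zeta_0(\sigma)$. Define
\[
m(\sigma)=|G_0(\sigma)|^2\exp\Big(A_0\int_0^\sigma\eta_0\Big).
\]

\begin{lemma}\label{lem:ref}
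There is a time $\sigma_1\le C\ell/\nu$ at which $|\zeta_0-(1,0)|\asymp\rho$. On $[0,\sigma_1]$, the function $\zeta_0$ is bounded, $|\Lambda_0-L|\le C\ell$, $|G_0|\ge c\nu^{1/2}\rho$, and
\begin{equation}\label{mkey}
m(0)+\int_0^\sigma m\le\frac{C\ell}{\nu}\,m(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscripts and work while $L/2\le\Lambda\le2L$, so that $\eta\asymp\nu$. Let
\[
Q=H+\tfrac13-\tfrac12A\eta vk .
\]
From~\eqref{inf},
\begin{equation}\label{Qdot}
\dot Q=-\tfrac12A\eta\big((2-\xi)v^2+k^2\big)+O(\nu^2|F|^2).
\end{equation}
On $\mathcal D$ we have $\xi\le2$, with equality only at $(2,0)$, where $k\ne0$. Hence $-\dot Q\asymp\nu|F|^2$ on a fixed neighborhood of $\mathcal D$.

By~\eqref{start}, initially
\[
\tfrac23-Q=\tfrac12(1+\xi)^2-\tfrac16(1+\xi)^3-\tfrac12v^2+\tfrac12A\eta vk=A\nu\rho^2(1+O(\nu))>0 .
\]
Thus $Q$ remains below $\frac23$. On the line $\xi=-1$ we have $Q\ge\frac23$, so the orbit cannot cross that line. As $H\le\frac13+O(\nu)$, it stays in the above neighborhood of $\mathcal D$.

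Fix a small $Q_*>0$. While $Q\ge Q_*$, the orbit is away from the center. Then $\frac23-Q\le C|F|^2$, since $\frac23-Q$ vanishes to second order at the saddle. Therefore $\frac23-Q$ grows at an exponential rate at least $c\nu$, and this phase lasts at most $C\ell/\nu$. During it, $|F|^2\ge c\nu\rho^2$ and
\[
c\nu\int_0^\sigma|F|^2\le\tfrac23-Q(\sigma)\le C|F(\sigma)|^2 .
\]
The exponential factor in $m$ is increasing, so $\int_0^\sigma m\le Cm(\sigma)/\nu$ in this phase.

Once $Q\le Q_*$, the orbit is near the center. There $Q=\frac12|F|^2(1+O(|F|+\nu))$, and~\eqref{Qdot} gives
\[
\dot Q=-A\eta Q\big(1+O(\sqrt Q+\nu)\big).
\]
So $Q$ decays at a rate at least $c\nu$, and reaches $\rho^2$ at a time $\sigma_1\le C\ell/\nu$. The integral of $\nu(\sqrt Q+\nu)$ over this second phase is bounded. Hence $m$ varies there only by a bounded factor.

This proves the bound on $\int_0^\sigma m$ in~\eqref{mkey}. The bound on $m(0)$ follows from it, because $|\dot m|\le Cm$. Finally $|\dot\Lambda|\le C\nu$ gives $|\Lambda-L|\le C\ell$, which justifies the initial restriction on $\Lambda$.
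\end{proof}

\subsection{The neighboring orbits}

\begin{lemma}\label{lem:comp}
Every solution from the complex window of level $L$ can be continued, holomorphically in the data, to a point where
\[
\zeta=\zeta_0(\sigma_1)+o(\rho),\qquad \Lambda=\Lambda_0(\sigma_1)+r_1-L+o(\nu).
\]
For real data the continuation is the real forward orbit, and it takes a time $t=O(\ell)$.
\end{lemma}

\begin{proof}
We parametrize the solution by the real time $\sigma$ of the reference orbit, in the form
\[
\zeta=\zeta_0(\sigma)+\omega_1G_0(\sigma)+\omega(\sigma)G_0(\sigma)^\perp .
\]
Here $\perp$ is rotation by $\pi/2$, and the constant $\omega_1$ is determined by the initial point. By~\eqref{start}, $\omega_1$ and $\omega(0)$ are $O(\nu^3)$. Let $b(\sigma)$ be the derivative of the solution's own time, possibly complex, with respect to $\sigma$. The equations are
\begin{equation}\label{frame}
b\,G=G_0+\dot\omega\,G_0^\perp+\omega\,\dot G_0^\perp+\omega_1\dot G_0,\qquad \dot\Lambda=-b\eta\xi+O(\alpha).
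\end{equation}

Assume, as a bootstrap, that $|\omega|\le\nu^{3/2}$ and $|\Lambda-\Lambda_0|\le C\nu$. Then $\eta-\eta_0=O(\nu^4)$ and $A\eta-A_0\eta_0=O(\nu^3)$. In~\eqref{inf} these parameters multiply components of $F$, and $|F(\zeta)|\le C|G_0|$. Also $|\alpha|\le\nu^3|G_0|$ by Lemma~\ref{lem:ref}. With $D=D_\zeta G$ evaluated on the reference orbit, we get
\[
G=G_0+\omega DG_0^\perp+O(\nu^3|G_0|),\qquad \dot G_0=DG_0+O(\nu^4|G_0|).
\]
Let $e=G_0/|G_0|$. The components of~\eqref{frame} along $e$ and $e^\perp$ determine $b$ and $\dot\omega$ as holomorphic functions of $\omega$, $\Lambda$ and the data. They give
\[
b=1+O(|\omega|+\nu^3),\qquad \dot\omega=\big(\langle De^\perp,e^\perp\rangle-\langle De,e\rangle\big)\omega+O(\nu^3).
\]
Now $\mathrm{tr}\,D=-A_0\eta_0+O(\nu^3)$ and $\frac{d}{d\sigma}\log|G_0|=\langle De,e\rangle+O(\nu^4)$. So the coefficient of $\omega$ is $-\dot m/m+O(\nu^3)$, and
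\[
\frac{d}{d\sigma}(m\omega)=O(\nu^3m).
\]
By~\eqref{mkey}, $|\omega|\le C\nu^2\ell$ on $[0,\sigma_1]$. Consequently $\frac{d}{d\sigma}(\Lambda-\Lambda_0)=O(\nu^3\ell)$, and $\Lambda-\Lambda_0$ changes by $O(\nu^2\ell^2)=o(\nu)$.

Both bootstrap assumptions are thus recovered, and the stated estimates follow. Holomorphic dependence is that of solutions of~\eqref{frame} on their data. For real data $b>0$, and the elapsed time is $\int\eta b\,d\sigma=O(\ell)$.
\end{proof}

\subsection{Return to the section}

Write $F(\zeta_0(\sigma_1))=\rho_1(\cos\psi_0,\sin\psi_0)$, with $\rho_1\asymp\rho$. Let $X_0=L+O(\ell)$ be the value of $X$ on the reference orbit at $\sigma_1$. We have $X=\Lambda\xi=\Lambda+O(L\rho)$, $p=\Lambda^{3/2}v$ and $q=\Lambda^2k-Ap$. By Lemma~\ref{lem:comp} and~\eqref{r1}, the solution has therefore reached a point with
\begin{equation}\label{land}
X=X_0+\nu\big(\theta+\tfrac\kappa2+o(1)\big),\qquad (p,\nu q)=L^{3/2}\rho_1\big((\cos\psi_0,\sin\psi_0)+o(1)\big).
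\end{equation}
In particular $\|z\|=O(L^{-5/2})$.

Put $\psi=\frac23(X-A^2/4)^{3/2}+\frac\pi4$. Its imaginary part is bounded. The oscillatory asymptotics of the Airy functions give
\[
(p,\nu q)=\frac{e^{AX/2}}{\sqrt\pi\,L^{1/4}}\Big(c_+(\cos\psi,\sin\psi)+c_-(\sin\psi,-\cos\psi)+o(|\mathbf c|)\Big).
\]
By~\eqref{land} and $A=A_0+\kappa/L$,
\[
\psi=\tfrac23(X_0-A_0^2/4)^{3/2}+\tfrac\pi4+\theta+\tfrac\kappa2+o(1),\qquad AX=A_0X_0+\kappa+o(1).
\]
Define
\[
R_L=\sqrt\pi\,L^{7/4}\rho_1e^{-A_0X_0/2},\qquad \psi_L=\tfrac23(X_0-A_0^2/4)^{3/2}+\tfrac\pi4-\psi_0 .
\]
Then $\log R_L=-\frac12A_0L+O(\ell)$. Solving for the amplitudes shows that, at the point~\eqref{land}, the pair $(c_+,c_-)$ equals the right side of~\eqref{spiral}.

It remains to follow~\eqref{zr} along the segment from $r=-X$ to $r=-X_0$, and then along the real axis to $r=0$. On this path $w_-=w_+=:w$. By~\eqref{Nb} and~\eqref{airy},
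\[
\Big|\frac{d\mathbf c}{dr}\Big|\le\frac{C|\alpha|}{w}+C(\|z\|+|\alpha|)\,|\mathbf c| .
\]
As long as $|\mathbf c|=O(R_L)$, we have $\|z\|\le CwR_L=O(L^{-5/2})$, since $w$ decreases. The total change of $\mathbf c$ is then $O(|\alpha|+L^{-3/2}R_L)=o(R_L)$, so this bound on $\mathbf c$ holds along the whole path. At $r=0$ we have $s'=c_-$ and $u'=c_++O(R_L^2+|\alpha|)$. This proves~\eqref{spiral}.

For real data, $X$ is monotone during the two passages along the canard. During the jump $Y\approx L^2/2$, while $Y$ is bounded on $\Sigma$. So the return that we have constructed is the first one. Each passage along the canard takes a time $L+O(\ell)$, and the jump takes $O(\ell)$. This completes the proof of Proposition~\ref{prop:main}. \hfill$\square$

\end{document}
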